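\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\clH}{\mathcal H}
\newcommand{\clD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Short proofs of the Pal--Shalit theorems]
{Short proofs of the Pal--Shalit theorems on the symmetrized bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetrized bidisc, Distinguished varieties, Fundamental
operator, von Neumann's inequality, Determinantal representation}
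\subjclass[2020]{47A13, 47A25, 47A12, 14M12}

\begin{abstract}
Pal and Shalit proved that every distinguished variety in the symmetrized
bidisc is given by an equation
$$\det(sI-A-pA^*)=0,$$
where $A$ has numerical radius at most $1$, and that every
$\Gamma$-contractive pair of matrices satisfies a von Neumann inequality on a
curve of this form. We give short, self-contained proofs of both theorems.
The matrix $A$ is obtained from one orthogonal projection, in the inner
product that averages over the roots of the defining polynomial. Riemann
surfaces, point evaluations, model theory and spectral factorization are not
needed. The inequality is read off from one operator identity and Bessel's
inequality.
\end{abstract}

\maketitle

\section{Introduction and notations}

The purpose of this note is to prove the two main theorems of Pal and Shalit
\cite{PS} from first principles. Those theorems carry over to the symmetrized
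bidisc the work of Agler and McCarthy on curves in the bidisc, and in
particular the following refinement of Ando's inequality, which we quote only
as background.

\begin{thm}[Agler and McCarthy, \cite{AM}]
For commuting contractive matrices $T_1,T_2$ without unimodular eigenvalues,
some algebraic curve $V\subseteq\D^2$, leaving the bidisc through the torus,
satisfies $\|f(T_1,T_2)\|\le\sup_V|f|$ for all polynomials $f$.
\end{thm}

We use the following notations.
\begin{itemize}
\item $\D$, $\T$, $m$ : the open unit disc, the unit circle, and normalized
arc length on $\T$;
\item $\pi(z_1,z_2)=(z_1+z_2,z_1z_2)$, with coordinates $(s,p)$ on the image;
\item $\G=\pi(\D^2)$, $\Gamma=\overline{\G}=\pi(\overline{\D}^2)$,
$b\Gamma=\pi(\T^2)=\{(s,p)\in\Gamma:|p|=1\}$ : the open and closed
symmetrized bidiscs and the distinguished boundary;
\item $\omega(A)=\sup_{\|h\|=1}|\langle Ah,h\rangle|$ : the numerical radius;
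\item $D=(I-P^*P)^{1/2}$, $\clD_P=\overline{\operatorname{Ran}}\,D$ : the
defect operator and defect space of a contraction $P$;
\item $\Delta_A(s,p)=\det(sI-A-pA^*)$ and
$\Lambda_A=\{(s,p)\in\Gamma:\Delta_A(s,p)=0\}$, for a square matrix $A$;
\item $Z_\D(Q)$, $Z_\T(Q)$ : the sets of zeros of a polynomial $Q(s,p)$ in
$\C\times\D$ and in $\C\times\T$.
\end{itemize}

\begin{defn}
A \emph{distinguished variety} is a nonempty set
$W=\{(s,p)\in\G:q(s,p)=0\}$, with $q$ a polynomial, whose boundary
$\partial W:=\overline W\cap\partial\G$ lies in $b\Gamma$.
\end{defn}

\begin{defn}
A \emph{$\Gamma$-contraction} is a commuting pair $(S,P)$ of operators on a
nonzero Hilbert space $\clH$ such that $\|f(S,P)\|\le\max_\Gamma|f|$ for all
scalar polynomials $f$.
\end{defn}

Every pair having $\Gamma$ as a spectral set is thus a $\Gamma$-contraction.

The first main theorem of \cite{PS} is Theorem \ref{thm:DV} below: every
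distinguished variety equals $\Lambda_A\cap\G$ for a matrix with
$\omega(A)\le1$. The original proof lifts $W$ to the bidisc and imports a
measure from \cite[Lemma 1.2]{AM}, whose construction rests on
desingularization and harmonic measure. It then uses the density of the point
evaluations, polynomial convexity, and the functional model of \cite{BP}. The
later treatments \cite{BKS,DKS,GMPP} also start from a measure of this kind.
Our observation is that none of this is required. It is enough to have one
nonzero function orthogonal to all multiples of $p$, and if we simply average
over the roots of the defining polynomial, then the constant $1$ is such a
function. A count of degrees finishes the proof.

The averaging is the classical trace form of Hermite and Sylvester. It appears
in the work of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman
\cite{GKVW} and of Hanselka \cite{Han} on the closely related
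Helton--Vinnikov theorem \cite{HV}; see Remark \ref{rem:HV}. There it is
combined with the stable factorization of matrix polynomials, or with ideal
theory on the normalized curve. The space $H^2(\mu)\ominus pH^2(\mu)$ that we
use is familiar from \cite{AM,PS} and from Rosenblum's proof of the operator
Fej\'er--Riesz theorem \cite{Ros}. To our knowledge the short argument that
joins these two ingredients, Proposition \ref{prop:det}, is new.

The second main theorem of \cite{PS} is the von Neumann inequality on
$\Lambda_F$, where $F$ is the fundamental operator of $(S,P)$. It is proved
here as Theorem \ref{thm:VN}, Corollary \ref{cor:strict} and Theorem
\ref{thm:mat}. In this part the simplification comes from removing machinery,
not from a new mechanism. We retain the identity \eqref{eq:key} of
Bhattacharyya, Pal and Shyam Roy \cite{BPS} and the sequence $(DP^jh)_j$ that
underlies the model in \cite{BP}. We dispense with the model theorem itself,
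the structure theory of $\Gamma$-isometries, and the approximation argument
used for matrices. Two points in the statements of \cite{PS} need correction,
as Example \ref{eg:corr} shows. Our references to \cite{PS} are to its arXiv
version of October 2013.

No result of the cited papers is assumed. Section 2 contains the two
preliminary computations.

\section{The fundamental operator and its pencil}

The first lemma is from \cite{BPS}, and the inequality \eqref{eq:AY} goes back
to Agler and Young \cite{AY}. We obtain $F$ by polarization, in place of the
operator Fej\'er--Riesz theorem. Other ways of avoiding that theorem are in
\cite{Pal,Sar}.

\begin{lem}\label{lem:F}
Let $(S,P)$ be a $\Gamma$-contraction. Then
\begin{equation}\label{eq:AY}
|\langle(S-S^*P)h,h\rangle|\le\|Dh\|^2,\qquad h\in\clH.
\end{equation}
Consequently there is a unique operator $F$ on $\clD_P$, the
\emph{fundamental operator}, with $S-S^*P=DFD$. It satisfies $\omega(F)\le1$
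and
\begin{equation}\label{eq:key}
DS=FD+F^*DP.
\end{equation}
\end{lem}

\begin{proof}
Clearly $\|S\|\le2$ and $\|P\|\le1$. For $(s,p)=\pi(z_1,z_2)\in\Gamma$,
\[
|2-s|^2-|2p-s|^2=2(1-|z_1|^2)|1-z_2|^2+2(1-|z_2|^2)|1-z_1|^2\ge0.
\]
So for $\alpha\in\D$ the function $g=(2\alpha^2p-\alpha s)/(2-\alpha s)$ is
bounded by $1$ on $\Gamma$. Its geometric series converges uniformly on
$\Gamma$ and in norm at $(S,P)$, whence $\|g(S,P)\|\le1$, that is,
\[
\|(2\alpha^2P-\alpha S)h\|\le\|(2I-\alpha S)h\|.
\]
By continuity this persists for $\alpha\in\T$. Put $X=S-S^*P$. Squaring gives
$\re\alpha\langle Xh,h\rangle\le\|Dh\|^2$ for all $\alpha\in\T$, which is
\eqref{eq:AY}.

By polarization, $|\langle Xh,k\rangle|\le\|Dh\|^2+\|Dk\|^2$. Replacing
$(h,k)$ by $(th,k/t)$ and minimizing over $t>0$ improves the bound to
$2\|Dh\|\|Dk\|$. Hence $\langle FDh,Dk\rangle=\langle Xh,k\rangle$ defines a
unique bounded operator $F$ on $\clD_P$, and $\omega(F)\le1$ by \eqref{eq:AY}.
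Finally,
\[
D(FD+F^*DP)=X+X^*P=S-P^*SP=D^2S,
\]
and $D$ is injective on $\clD_P$.
\end{proof}

Applied to a point of $\Gamma$, acting on $\clH=\C$, \eqref{eq:AY} gives
\begin{equation}\label{eq:scalar}
|s-\bar sp|\le1-|p|^2,\qquad(s,p)\in\Gamma.
\end{equation}
The next lemma collects observations made in \cite{PS}.

\begin{lem}\label{lem:pencil}
For a square matrix $A$ we have
$2\omega(A)=\max\{|s|:(s,p)\in Z_\T(\Delta_A)\}$. If $\omega(A)\le1$, then
$Z_\T(\Delta_A)=\Lambda_A\cap b\Gamma$, and every matrix valued polynomial $f$
satisfies
\[
\|f(A+pA^*,pI)\|\le\max_{\Lambda_A\cap b\Gamma}\|f\|,\qquad p\in\T.
\]
\end{lem}

\begin{proof}
For $p=\lambda^2\in\T$, the matrix $A+pA^*=2\lambda\re(\bar\lambda A)$ is
unitarily diagonalizable. Since
$\omega(A)=\max_{\lambda\in\T}\|\re(\bar\lambda A)\|$, the first claim
follows. If $\omega(A)\le1$, each eigenvalue has the form $s=2\lambda\cos t$
with $t$ real, so $(s,p)=\pi(\lambda e^{it},\lambda e^{-it})\in b\Gamma$.
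Diagonalizing gives the inequality.
\end{proof}

\section{Determinantal representation of distinguished varieties}

The roots of a monic polynomial depend continuously on its coefficients.
Hence, if $Q(s,p)$ is monic in $s$ and $W=Z_\D(Q)$ is contained in $\G$, then
\begin{equation}\label{eq:bdry}
\partial W=Z_\T(Q)\subseteq b\Gamma.
\end{equation}
Every distinguished variety arises in this way. For the bidisc, a statement of
this kind is due to Knese \cite[Proposition 4.1]{Kn}.

\begin{lem}\label{lem:Q}
If $W$ is a distinguished variety, then $W=Z_\D(Q)$ for a polynomial $Q$ that
is monic in $s$.
\end{lem}

\begin{proof}
Let $q$ define $W$. The set $W$ is bounded, it is open in $Z_\D(q)$ because
$\G$ is open, and it is closed in $\C\times\D$ because
$\partial W\subseteq b\Gamma$. In particular $q(\cdot,p)\not\equiv0$ for
$p\in\D$. Otherwise the fibre of $W$ over $p$ would be a bounded, open and
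closed subset of $\C$ containing $0$.

Let $s_j(p)$ be those zeros of $q(\cdot,p)$, repeated by multiplicity, for
which $(s_j(p),p)\in W$. Enclose the points $s_j(p_0)$ in small discs. By the
three properties of $W$ just listed, for $p$ near $p_0$ the $s_j(p)$ are
exactly the zeros of $q(\cdot,p)$ in these discs. The residue theorem now
shows that the power sums $t_k(p)=\sum_js_j(p)^k$ are holomorphic in $\D$. In
particular the number $t_0$ of these zeros is constant.

By \eqref{eq:scalar}, $t_k(p)-p^k\overline{t_k(p)}\to0$ uniformly as
$|p|\to1$. On a circle $|p|=r$, the function $p^k\overline{t_k(p)}$ has no
Fourier coefficients of index greater than $k$. Letting $r\to1$, we see that
the Taylor coefficients of $t_k$ of index greater than $k$ vanish. So each
$t_k$ is a polynomial, and by Newton's identities so is
$Q(s,p)=\prod_j(s-s_j(p))$.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:det}
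Let $Q(s,p)$ be a polynomial, monic of degree $n\ge1$ in $s$, such that
$s=\bar sp$ on $Z_\T(Q)$. Then $Q=\Delta_A$ for some $n\times n$ matrix $A$.
\end{prop}

\begin{proof}
The factors of $Q$ may be taken monic in $s$, and
$\Delta_{A\oplus B}=\Delta_A\Delta_B$. So we may assume that $Q$ is
irreducible. The roots $s_1(p),\dots,s_n(p)$ of $Q(\cdot,p)$ are then distinct
for all but finitely many $p$. Define a probability measure $\mu$ on the
compact set $Z_\T(Q)$ by
\[
\int g\,d\mu=\frac1n\int_\T\sum_{j=1}^ng(s_j(p),p)\,dm(p).
\]
Let $H^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$, and let
$M_s,M_p$ be the multiplications by $s$ and $p$ on it. Then $M_p$ is an
isometry, and $\bar s=\bar ps$ gives $M_s^*=M_p^*M_s$. Put
\[
E=\ker M_p^*,\qquad P_E=I-M_pM_p^*,\qquad A=P_EM_s|_E.
\]

First, $1\in E$. Indeed, for a polynomial $g$ the symmetric expression
$\sum_jg(s_j(p),p)$ is a polynomial in $p$, and so $\int pg\,d\mu=0$.

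Second, $d:=\dim E\le n$. Indeed, modulo multiples of $Q$ and of $p$, every
polynomial is a linear combination of $1,s,\dots,s^{n-1}$. So the projections
of these $n$ functions span $E$.

Third, $M_s^*$ commutes with $M_p^*$, so it leaves $E$ invariant and
$A^*=M_s^*|_E$. Therefore
\begin{equation}\label{eq:se}
se=P_EM_se+M_pM_p^*M_se=Ae+pA^*e,\qquad e\in E.
\end{equation}

Now write $A$ as a matrix in an orthonormal basis $e_1=1,e_2,\dots,e_d$ of
$E$. Then \eqref{eq:se} says that
\[
(1,e_2,\dots,e_d)\,(sI-A-pA^*)=0\qquad\mu\text{-almost everywhere}.
\]
The row vector is never zero, so $\int|\Delta_A|\,d\mu=0$. Thus for almost
every $p\in\T$ the polynomial $\Delta_A(\cdot,p)$, which is monic of degree
$d\le n$, vanishes at the $n$ distinct roots of $Q(\cdot,p)$. Hence $d=n$ and
$\Delta_A=Q$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.5]{PS}}]\label{thm:DV}
If $\omega(A)<1$, then $\Lambda_A\cap\G$ is a distinguished variety, with
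boundary $\Lambda_A\cap b\Gamma$. Conversely, every distinguished variety $W$
equals $\Lambda_A\cap\G$ for a matrix $A$ with
\[
\omega(A)=\tfrac12\max_{(s,p)\in\partial W}|s|\le1.
\]
\end{thm}

\begin{proof}
For the first part we repeat the argument of \cite{PS}. Let
$(s,p)\in Z_\D(\Delta_A)$, and write $(s,p)=\pi(z_1,z_2)$ with $|z_1|<1$. If
$v$ is a unit vector with $(A+pA^*)v=sv$, then $s=\beta+p\bar\beta$, where
$\beta=\langle Av,v\rangle\in\D$. This rearranges to
$z_2=(\beta-z_1)/(1-\bar\beta z_1)\in\D$. So $Z_\D(\Delta_A)\subseteq\G$, and
\eqref{eq:bdry} applies.

For the converse, take $Q$ from Lemma \ref{lem:Q}. By \eqref{eq:bdry} and
\eqref{eq:scalar}, $s=\bar sp$ on $Z_\T(Q)=\partial W$. Proposition
\ref{prop:det} gives $Q=\Delta_A$, so $W=\Lambda_A\cap\G$, and Lemma
\ref{lem:pencil} gives the value of $\omega(A)$.
\end{proof}

Together with Lemma \ref{lem:pencil}, this also recovers
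\cite[Theorem 3.8]{PS}: one can have $\omega(A)<1$ exactly when $|s|<2$ on
$\partial W$.

\begin{rem}\label{rem:HV}
Proposition \ref{prop:det} contains the Hermitian form of the
Helton--Vinnikov theorem, for which earlier proofs can be found in
\cite{PV,GKVW,Han}. Let $h(x,y,t)$ be a real form of degree $n$ with
$h(0,0,1)=1$, all of whose roots in $t$ are real when $x,y$ are real. Put
$Q(s,p)=h(1+p,i(1-p),s)$. For $p=\lambda^2\in\T$ we have
$(1+p,i(1-p))=2\lambda(\re\lambda,\im\lambda)$, so the roots of $Q(\cdot,p)$
lie in $\lambda\mathbb R$ and satisfy $s=\bar sp$. Hence $Q=\Delta_{B+iC}$
with $B,C$ Hermitian. This says that $h=\det(tI-xB-yC)$ on the plane
$x-iy=2$, and therefore everywhere, by homogeneity.
\end{rem}

\section{The von Neumann inequality on $\Lambda_F$}

This section uses only Section 2 and the first, easy part of Theorem
\ref{thm:DV}. Throughout, $F$ is the fundamental operator of $(S,P)$.

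\subsection{Pairs with finite defect}

\begin{thm}[{\cite[Theorem 4.5]{PS}}]\label{thm:VN}
Let $(S,P)$ be a $\Gamma$-contraction such that $P^j\to0$ strongly and
$\dim\clD_P<\infty$. Then every matrix valued polynomial $f$ satisfies
\[
\|f(S,P)\|\le\max_{\Lambda_F\cap b\Gamma}\|f\|.
\]
If $\omega(F)<1$, then $\Lambda_F\cap\G$ is a distinguished variety.
\end{thm}

\begin{proof}
Write $\Phi(p)=f(F+pF^*,pI)=\sum_kC_kp^k$, and let $D$ and $P$ act entrywise
on columns of vectors. Then
\begin{equation}\label{eq:Df}
Df(S,P)=\sum_kC_kDP^k.
\end{equation}
It suffices to check this for scalar monomials. It holds for $f=1$, and right
multiplication by $P$ or by $S$ carries it from $f$ to $pf$ or, by
\eqref{eq:key}, to $sf$.

For every column $h$, the series $\sum_{j\ge0}\|DP^jh\|^2$ telescopes to
$\|h\|^2$. So the vector valued function $u(p)=\sum_{j\ge0}p^{-j}DP^jh$ has
norm $\|h\|$ in $L^2(m)$. By \eqref{eq:Df}, for $j\ge0$ the coefficient of
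$p^{-j}$ in $\Phi u$ is $\sum_kC_kDP^{k+j}h=DP^jf(S,P)h$. Bessel's inequality
gives
\[
\|f(S,P)h\|^2=\sum_{j\ge0}\|DP^jf(S,P)h\|^2\le\|\Phi u\|_{L^2}^2
\le\max_\T\|\Phi\|^2\,\|h\|^2.
\]
Now apply Lemma \ref{lem:pencil}. The last assertion is contained in Theorem
\ref{thm:DV}.
\end{proof}

\subsection{Pairs of matrices}

Let $\rho(S,P)=2(I-P^*P)-2\re(S-S^*P)$. As in \cite{PS}, a commuting pair is a
\emph{strict $\Gamma$-contraction} if $\rho(\alpha S,\alpha^2P)\ge cI$ for
some $c>0$ and all $\alpha\in\overline\D$.

\begin{cor}[{\cite[Corollary 4.6]{PS}}]\label{cor:strict}
If $(S,P)$ is a strict $\Gamma$-contraction of matrices, then
$W=\Lambda_F\cap\G$ is a distinguished variety, and
$\|f(S,P)\|\le\max_{\partial W}\|f\|$ for every matrix valued polynomial $f$.
\end{cor}

\begin{proof}
Letting $\alpha$ run over $\T$ gives
\[
|\langle(S-S^*P)h,h\rangle|\le\|h\|^2-\|Ph\|^2-\tfrac c2\|h\|^2.
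\]
This implies $\|P\|<1$ and \eqref{eq:AY}, which is all that the construction
of $F$ and the proof of Theorem \ref{thm:VN} require. Since
$\|Dh\|\le\|h\|$, it also gives $\omega(F)\le1-c/2$. Apply Theorems
\ref{thm:VN} and \ref{thm:DV}.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 4.7]{PS}}]\label{thm:mat}
Let $(S,P)$ be a $\Gamma$-contraction on a finite dimensional space. Let
$\clH_u$ be the span of the eigenvectors of $P$ with unimodular eigenvalues,
and put $A=F\oplus\frac12S|_{\clH_u}$, so that $A=F$ when $\clH_u=\{0\}$. Then
$\omega(A)\le1$, and every matrix valued polynomial $f$ satisfies
\[
\|f(S,P)\|\le\max_{\Lambda_A\cap b\Gamma}\|f\|.
\]
\end{thm}

\begin{proof}
Since $P$ is a contraction, $\ker(P-\zeta I)=\ker(P^*-\bar\zeta I)$ for
$\zeta\in\T$. These spaces are mutually orthogonal, are invariant under both
$S$ and $S^*$, and are annihilated by $D$. Thus
\[
(S,P)=(S_0,P_0)\oplus\bigoplus_\zeta(S_\zeta,\zeta I).
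\]
The first summand, if present, has fundamental operator $F$ and $P_0^j\to0$,
so Theorem \ref{thm:VN} applies to it. On each of the others, the equation
$S-S^*P=DFD$ reads $S_\zeta=\zeta S_\zeta^*$. Hence
$S_\zeta=B_\zeta+\zeta B_\zeta^*$ for the contraction $B_\zeta=S_\zeta/2$, and
Lemma \ref{lem:pencil} bounds $\|f(S_\zeta,\zeta I)\|$ by the maximum of
$\|f\|$ on $\Lambda_{B_\zeta}\cap b\Gamma$. Since
$A=F\oplus\bigoplus_\zeta B_\zeta$, we have $\omega(A)\le1$ and
$\Lambda_A=\Lambda_F\cup\bigcup_\zeta\Lambda_{B_\zeta}$.
\end{proof}

The two differences between these statements and those of
\cite[Section 4]{PS} are both necessary.

\begin{eg}\label{eg:corr}
(a) The pencil must be $F+pF^*$, as in the abstract of \cite{PS}, and not
$F^*+pF$, as in Theorems 4.5 and 4.7 there. The scalar pair $(S,P)=(i/2,0)$
has $F=i/2$, and the polynomial $s-\bar F-pF$ takes the value $i\neq0$ at
$(S,P)$.

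(b) The summand on $\clH_u$ cannot be omitted. For
$S=\operatorname{diag}(0,2)$ and $P=\operatorname{diag}(0,1)$ we have $F=0$,
so the polynomial $s$ vanishes on $\Lambda_F$, whereas $\|S\|=2$.
\end{eg}

\end{document}
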